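\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\pf}[1][Proof]{\medskip\noindent{\it #1.}\ }
\newcommand{\epf}{\hfill$\square$\medskip}
\newcommand{\e}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}

\title{Prescribed conditions on the sphere at infinity\\
for fractional parabolic and elliptic equations\\ with measurable kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

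\begin{document}
\maketitle

\begin{abstract}
On a Cartan--Hadamard manifold of pinched negative curvature, we consider nonlocal operators whose kernel is measurable and comparable to that of the fractional Laplacian. We solve the Dirichlet problem on the sphere at infinity, and we describe all bounded and all nonnegative solutions. This is a nonlocal counterpart of the theorems of Anderson--Schoen and Ancona, with one difference: a boundary point is the pole of a positive solution if and only if a Wiener-type integral diverges, and this may fail on a dense set. For parabolic equations with an unbounded coefficient we prescribe data depending on both direction and time, under a sharp growth condition. The proof also identifies the Poisson and minimal Martin boundaries of a class of random walks on hyperbolic groups that includes walks of infinite entropy.
\end{abstract}

\section{Introduction}
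This paper deals with the nonlocal parabolic problem
\begin{equation}\label{par}
\partial_tu=a\,Lu\quad\text{in }M\times(0,T),\qquad u=u_0\quad\text{in }M\times\{0\},
\end{equation}
and with the nonlocal elliptic equation
\begin{equation}\label{ell}
Lu=0\quad\text{in }M,\qquad\text{where}\quad Lu(x):=\mathrm{P.V.}\int_M\big(u(y)-u(x)\big)K(x,y)\,dy .
\end{equation}
Here $M$ is a simply connected complete manifold of pinched negative curvature, with sphere at infinity $\partial M$. The coefficient $a$ is positive and may be unbounded. The kernel $K$ is symmetric, measurable, and comparable to the kernel of $(-\Delta)^s$, with $s\in(0,1)$. We determine which conditions can be imposed on $\partial M$, and we show that they account for all bounded solutions of both problems and all nonnegative solutions of \eqref{ell}.

\medskip
\noindent{\bf (a) Parabolic problems.} For $L=-(-\Delta)^s$ in $\mathbb R^N$, $N>2s$, Punzo and Valdinoci \cite{PV} proved that any continuous function $g(t)$ can be prescribed at infinity if $a(x)\ge C_0(1+|x|)^\alpha$ with $\alpha>2s$. For the local case see, e.g., \cite{EK,GMP}. In that setting the datum does not depend on the direction, in agreement with the Liouville theorem for $(-\Delta)^s$. Data $g(\xi,t)$ depending on a direction $\xi$ appear naturally in negative curvature, and they were treated for local operators in \cite{MMP}.

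We show that, if $a$ grows like a power $\alpha>s$ of the distance or faster, then the bounded solutions of \eqref{par} are in one-to-one correspondence with the bounded functions $g(\xi,t)$. Continuous compatible data are attained uniformly. If $a$ grows at most like the power $s$, no datum can be prescribed (Theorem \ref{Tpar}). We also find the limit of the solution as $t\to\infty$ (Theorem \ref{Tasy}). These results are consequences of the elliptic theory, which is the core of the paper.

\medskip
\noindent{\bf (b) Elliptic equations.} For the Laplace--Beltrami operator, the Dirichlet problem on $\partial M$ was solved by Anderson \cite{And} and Sullivan \cite{Sul}. Anderson and Schoen \cite{AS} proved that each point of $\partial M$ is the pole of exactly one normalized positive harmonic function, and that these functions generate all the others. Ancona \cite{Anc} extended this to weakly coercive second order operators with rough coefficients. His method rests on the fact that the Green function is multiplicative, up to constants, along geodesics.

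Nonlocal operators on such spaces have been studied, e.g., in \cite{BGS,KKL,CH}. For $(-\Delta)^s$ itself one can use subordination to the heat semigroup, but this is unavailable once the kernel is multiplied by a bounded function. Ancona's inequality is false: on $\mathbb H^N$ the Green function of $(-\Delta)^s$ behaves like $r^{s-1}e^{-(N-1)r}$ at large distance $r$ (see \cite{AJ}). Moreover, the jumps have no first moment, so the results of \cite{KW} on the Dirichlet problem do not apply.

We prove that the Dirichlet problem is solvable and that every bounded solution is a Poisson integral (Theorem \ref{Tdir}). Each $\xi\in\partial M$ is the pole of \emph{at most} one normalized positive solution. There is one exactly when an integral along the ray to $\xi$ diverges, and every nonnegative solution is represented by a unique measure on such points (Theorem \ref{Tpos}). The exact analogue of the Anderson--Schoen theorem fails, even for arbitrarily small perturbations of $(-\Delta)^s$ (Theorem \ref{Tex}). A similar distinction between accessible and inaccessible points was found for $(-\Delta)^s$ in Euclidean open sets by Bogdan, Kulczycki and Kwa\'snicki \cite{BKK}, whose terminology we adopt.

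\medskip
These statements follow from a theorem on Markov kernels in Gromov hyperbolic spaces (Theorem \ref{Tker}), which also applies to random walks on hyperbolic groups. There the Martin boundary is known to be the geometric boundary for finitely supported steps (Ancona), and for steps with superexponential tails (Gou\"ezel \cite{Gou}). Gou\"ezel also showed that this can fail for exponential tails. The Poisson boundary is the geometric boundary when the entropy is finite \cite{Kai,CFFT}, while Chawla and Frisch \cite{CF} showed that in general it is not. Corollary \ref{Cgr} identifies the Poisson and minimal Martin boundaries for a class of walks that is stable under bounded perturbations, and requires neither moments nor finite entropy. To our knowledge, the results described above are new even on $\mathbb H^N$ and on free groups.

Let us indicate the method. Given a ray, we separate the jumps whose geodesic comes close to it from the others. The latter make very slow progress along the ray, an observation going back to Ancona and used in \cite{Gou}. Combined with $L^2$ estimates, this reduces the problem to a chain that only moves forward in a tube around the ray. That chain still jumps over long stretches of the tube, so that Ancona's inequality is not recovered. We use instead the fact that the longer a jump has already been, the less likely it is to end at a given place. This adapts the coupling of renewal processes with monotone failure rate \cite{Lin}.

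The precise statements are given in Section \ref{S2} (see Subsection \ref{S21}).

\section{Mathematical framework and results}\label{S2}
Throughout, $s\in(0,1)$, and $M$ is a complete simply connected Riemannian manifold of dimension $N\ge2$, with sectional curvatures in $[-b_0^2,-1]$. We fix $o\in M$, and put $|x|:=d(o,x)$ and $\overline M:=M\cup\partial M$. Balls are closed. The notation $f\asymp g$ means that $f/g$ lies between two positive constants.

Let $k_t$ and $G_0$ be the heat kernel and the Green function of $\Delta$. With $d=d(x,y)$, set
\[
E:=\min\{1,G_0\},\qquad J:=E\,(1+d)^{-1-s},\qquad
\mathcal K:=\begin{cases}d^{-N-2s}&\text{if }d\le1,\\ J&\text{if }d>1.\end{cases}
\]
On $\mathbb H^N$ we have $E\asymp e^{-(N-1)d}$. The kernel $K_s:=c_s\int_0^\infty k_t\,t^{-1-s}dt$ of $(-\Delta)^s$ satisfies $K_s\asymp\mathcal K$ (Lemma \ref{Lcomp}). Our assumptions are:
\[
a\ \text{is measurable, locally bounded, and }\ a(x)\ge C_0(1+|x|)^\alpha\ \text{ for some }C_0>0,\ \alpha>s;\leqno(H_0)
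\]
\[
K\ \text{is Borel},\qquad K(x,y)=K(y,x),\qquad \Lambda^{-1}\mathcal K\le K\le\Lambda\mathcal K\ \text{ for some }\Lambda\geq1.\leqno(H_1)
\]
We write $\rho:=1/a$ and
$\cE(u,\varphi):=\frac12\iint(u(x)-u(y))(\varphi(x)-\varphi(y))K(x,y)\,dx\,dy$.
The space $H^s(M)$ consists of the $u\in L^2(M)$ with $\cE(u,u)<\infty$.

\begin{definition}
A function $u\in H^s_{loc}(M)$ with $\int J(o,y)|u(y)|\,dy<\infty$ is a \emph{solution} of $-Lu=f$ if $\cE(u,\varphi)=\int f\varphi$ for all compactly supported $\varphi\in H^s(M)$. A positive solution of \eqref{ell} has a \emph{pole} at $\xi\in\partial M$ if it tends to zero at every point of $\partial M\setminus\{\xi\}$. The point $\xi$ is \emph{accessible} if it is the pole of some positive solution.
\end{definition}

\begin{definition}
Let $u_0\in L^\infty(M)$ and $0<T\le\infty$. A function $u\in L^\infty(M\times(0,T))$ is a \emph{bounded solution} of \eqref{par} if, for a.e.\ $t$, the function $U(t):=\int_0^tu(\cdot,\tau)\,d\tau$ solves $-LU(t)=\rho\,(u_0-u(t))$.
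\end{definition}

The following two remarks collect the known facts about $M$ that we need.

\begin{remark}\label{Rgeo}\rm
(i) The function $E$ has the properties listed in $(P_1)$ below. These are the Harnack inequality, the bound $G_0\le Ce^{-(N-1)d}$ for $d\ge1$, and Ancona's inequality \cite{Anc}.

(ii) We have $N-1\le\Delta_yd(x,y)\le C$ for $d(x,y)\ge1$. Comparison with radial functions then shows that the integral of $G_0(x,\cdot)$ over $\{r\le d(x,\cdot)\le r+1\}$ is $\asymp1$ for $r\geq1$. Hence
\begin{equation}\label{tail}
\int_{d(x,y)>r}J(x,y)\,dy\asymp(1+r)^{-s}\qquad(r\ge0).
\end{equation}

(iii) The manifold is stochastically complete, and $-\Delta\ge(N-1)^2/4$ on $L^2$. Moreover, $k_t\le(4\pi t)^{-N/2}e^{-d^2/4t}$, and the reverse inequality holds up to a constant for $t,d\le2$ (see \cite{Cha}).
\end{remark}

\begin{remark}\label{Rreg}\rm
Let $L'$ have a symmetric kernel $0\le K'\le\Lambda'\mathcal K$, with $K'\ge d^{-N-2s}/\Lambda'$ for $d\le1/\Lambda'$, and let $|c|\le\Lambda'$. If $-L'u+cu=f$ in $B(x,2)$, then for some $\mu\in(0,1)$, uniformly in $x$,
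\[
\|u\|_{C^\mu(B(x,1))}\le C\Big(\|u\|_{L^1(B(x,2))}+\sup_{z\in B(x,3/2)}\int_{M\setminus B(x,2)}K'(z,y)|u(y)|\,dy+\|f\|_{L^\infty(B(x,2))}\Big).
\]
This is the De Giorgi estimate of \cite{DKP,Coz}, read in normal coordinates, with the usual interpolation from $L^2$ to $L^1$. We always work with continuous representatives.
\end{remark}

By Remark \ref{Rgeo}(iii) and Lemma \ref{Lcomp},
\begin{equation}\label{gap}
\cE(u,u)\ge c\|u\|_2^2\qquad\text{for all }u\in H^s(M).
\end{equation}
Thus $G:=(-L)^{-1}$ is a bounded, positivity preserving operator on $L^2(M)$. We extend it to nonnegative functions by monotone convergence, and put $V:=G\one_{B(o,1)}$.

\medskip
We now describe the abstract setting.
\begin{itemize}
\item[$(P_0)$] $X$ is a proper geodesic Gromov hyperbolic space, with base point $o$ and boundary $\partial X$. It carries a Radon measure $dy$ that gives mass at least $c>0$ to each unit ball.
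\item[$(P_1)$] $p$ is a Borel kernel with $\int p(x,y)\,dy=1$ and $p(x,y)\asymp J(x,y):=E(x,y)\,j(d(x,y))$. The function $j:[0,\infty)\to(0,\infty)$ is nonincreasing and integrable, and $j(r)\le Cj(2r)$. The function $E$ is positive and symmetric, and it satisfies
\begin{gather*}
E(x,x)\ge c,\qquad E(x,y)\le Ce^{-c\,d(x,y)},\qquad E(x',y)\le CE(x,y)\ \text{ if }d(x,x')\le1,\\
E(x,y)\asymp E(x,z)E(z,y)\quad\text{if $z$ lies on a geodesic }[x,y].
\end{gather*}
\item[$(P_2)$] The operator $Pu(x):=\int p(x,y)u(y)\,dy$ satisfies $\|P^l\|_{L^2\to L^2}\le C\theta^l$ for some $\theta<1$.
\end{itemize}
We say that $u$ is \emph{harmonic} if $P|u|<\infty$ and $Pu=u$ everywhere. Poles and accessible points are defined as above. We denote by $p_l$ the kernel of $P^l$, and put $\Gamma:=\sum_{l\ge1}p_l$.

\subsection{Main results: existence, uniqueness and asymptotic behaviour}\label{S21}
We begin with the elliptic equation.

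\begin{theorem}\label{Tdir}
Assume $(H_1)$. For every $g\in C(\partial M)$ there is a unique solution $\cH g\in C(\overline M)$ of \eqref{ell} equal to $g$ on $\partial M$. Let $\omega$ be the probability measure $g\mapsto\cH g(o)$. Then $\cH$ extends to an order preserving isometry of $L^\infty(\partial M,\omega)$ onto the space of bounded solutions.
\end{theorem}

\begin{theorem}\label{Tpos}
Assume $(H_1)$. Let $\gamma$ be the ray from $o$ to $\xi\in\partial M$. Then $\xi$ is accessible if and only if
\begin{equation}\label{wiener}
\int_1^\infty\frac{V(\gamma(t))}{G_0(o,\gamma(t))}\,dt=\infty .
\end{equation}
In this case there is exactly one positive solution $h_\xi$ with pole $\xi$ and $h_\xi(o)=1$. The formula
\[
u=\int h_\xi\,d\nu(\xi)
\]
is a bijection between the finite measures $\nu$ carried by the accessible points and the nonnegative solutions of \eqref{ell}. The constant $1$ corresponds to $\omega$, and $\cH g=\int h_\xi\,g(\xi)\,d\omega(\xi)$.
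\end{theorem}

\begin{theorem}\label{Tex}
Let $F\subset\partial M$ be countable (for instance, dense), and let $\e\in(0,1)$. There is a symmetric kernel $K$ with $(1-\e)K_s\le K\le K_s$ for which no point of $F$ is accessible.
\end{theorem}

We turn to problem \eqref{par}. We say that a bounded solution has \emph{trace} $g\in L^\infty(\omega\otimes dt)$ at infinity if, for a.e.\ $t$,
\[
U(x,t)-\cH\Big[\int_0^tg(\cdot,\tau)\,d\tau\Big](x)\to0\qquad\text{as }|x|\to\infty .
\]
Conditions at infinity integrated in time are classical; see \cite{EK}. For $x\ne o$, let $\hat x\in\partial M$ be the endpoint of the ray from $o$ through $x$.

\begin{theorem}\label{Tpar}
Assume $(H_1)$, and let $u_0\in L^\infty(M)$.
\begin{itemize}
\item[(i)] Under $(H_0)$, every bounded solution of \eqref{par} has a unique trace. Every $g\in L^\infty(\omega\otimes dt)$ is the trace of exactly one bounded solution, and $\|u\|_\infty\le\max\{\|u_0\|_\infty,\|g\|_\infty\}$.
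\item[(ii)] Assume $(H_0)$, $T<\infty$, $u_0\in C(\overline M)$, $g\in C(\partial M\times[0,T])$, and $u_0=g(\cdot,0)$ on $\partial M$. Then there is a unique bounded solution such that
\begin{equation}\label{inf}
\lim_{r\to\infty}\|u(x,t)-g(\hat x,t)\|_{L^\infty(\{|x|>r\}\times(0,T))}=0 .
\end{equation}
\item[(iii)] If $0<a\le C(1+|x|)^s$ and $1/a$ is locally bounded, then \eqref{par} has at most one bounded solution.
\end{itemize}
\end{theorem}

\begin{theorem}\label{Tasy}
Assume $(H_0)$, $(H_1)$ and $T=\infty$. Let $u$ be a bounded solution with trace $g$. If $g(\cdot,t)\to g_\infty$ in $L^\infty(\omega)$ as $t\to\infty$, then $u(\cdot,t)\to\cH g_\infty$ in $L^\infty(M)$, up to a null set of times.
\end{theorem}

The result behind all of these is the following.

\begin{theorem}\label{Tker}
Assume $(P_0)$--$(P_2)$.
\begin{itemize}
\item[(i)] Each $\xi\in\partial X$ is the pole of at most one positive harmonic function $h_\xi$ with $h_\xi(o)=1$. The accessible points form a Borel set. The map $\nu\mapsto\int h_\xi\,d\nu$ is a bijection between the finite measures on this set and the nonnegative harmonic functions.
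\item[(ii)] Let $\omega$ represent the constant $1$. Then $\cH g:=\int h_\xi\,g\,d\omega$ is an order preserving isometry of $L^\infty(\omega)$ onto the bounded harmonic functions. If $g\in C(\partial X)$, then $\cH g$ is the only harmonic function that tends to $g(\xi)$ at every $\xi\in\partial X$.
\item[(iii)] Let $\gamma$ be a ray from $o$ to $\xi$. If
\begin{equation}\label{series}
\sum_{n\ge0}\frac{\Gamma(o,\gamma(n))}{E(o,\gamma(n))}=\infty,
\end{equation}
then $\xi$ is accessible, and $\Gamma(x,y)/\Gamma(o,y)\to h_\xi(x)$ as $y\to\xi$. If $j(r)=(1+r)^{-1-s}$ with $s\in(0,1)$, then \eqref{series} is also necessary for accessibility.
\end{itemize}
\end{theorem}

\begin{corollary}\label{Cgr}
Let $\mu$ be a probability measure on a nonelementary hyperbolic group with word length $|\cdot|$. Assume that $\mu(x)\asymp e^{-\beta|x|}j(|x|)$, with $\beta>0$ and $j$ as in $(P_1)$. Then the Poisson boundary of $\mu$ is the Gromov boundary with the hitting measure, and the minimal harmonic functions are the multiples of the functions $h_\xi$, with $\xi$ accessible.
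\end{corollary}

Indeed, take the Cayley graph with the counting measure on the vertices, extend $p(x,y)=\mu(x^{-1}y)$ by choosing nearest vertices, and let $E=e^{-\beta d}$. Since $\mu$ dominates a multiple of the step of simple random walk, $(P_2)$ follows from Kesten's criterion. If $\beta$ is the growth rate of the group, every $j$ as in $(P_1)$ occurs, and the entropy is infinite when $\int rj(r)\,dr=\infty$.

\section{Estimates along a geodesic}\label{S3}
In this section we assume $(P_0)$--$(P_2)$. Unless otherwise stated, constants depend only on those in the hypotheses. Let $(x|y)_z:=\frac12\big(d(x,z)+d(y,z)-d(x,y)\big)$. Recall (see \cite{BH,GH}) that $(x|y)_z$ differs from the distance between $z$ and $[x,y]$ by a bounded amount, and that for some $\delta,\e_0>0$
\begin{gather}
(x|y)_z\ge\min\{(x|y')_z,(y'|y)_z\}-\delta,\label{four}\\
e^{-\e_0(x_0|x_l)_z}\le C\sum_{i<l}e^{-\e_0(x_i|x_{i+1})_z}.\label{chain}
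\end{gather}

By $(P_1)$, the functions $E$, $J$, $p$ change at most by a factor $e^{C(1+r)}$ when one variable moves a distance $r$. The same then holds for $\Gamma$ and for every positive harmonic function. We call this the \emph{Harnack property}. By $(P_0)$, a function in $L^2$ with this property is bounded by a multiple of its norm, and tends to zero at infinity. Moreover,
\begin{equation}\label{near}
J(x,y)\le e^{C(1+r)}E(x,z)J(z,y)\qquad\text{if }(x|y)_z\le r .
\end{equation}
Since $\int J(x,y)\,dy\le C$ and $1/j$ grows at most polynomially,
\begin{equation}\label{L2}
\|E(x,\cdot)\|_2\le C,\qquad \sup_x\int_{d(x,y)>R}E(x,y)^2\,dy\to0\quad\text{as }R\to\infty .
\end{equation}
With $(P_2)$ this gives $p_l\le C\theta^l$, $\Gamma\le C$ and $\|\Gamma(\cdot,y)\|_2\le C$.

For a positive harmonic function $u$, let $\PP^u_x$ be the law of the Markov chain $(Y_l)$ that starts at $x$ and has kernel $p(x,y)u(y)/u(x)$.

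\begin{lemma}\label{Lesc}
There is $\sigma>0$ such that, for all $u$ and $x$, the chain converges $\PP^u_x$-a.s.\ to a point $Y_\infty\in\partial X$, and $(Y_l|Y_\infty)_o\ge\sigma l$ for all large $l$. Moreover, $Y_\infty\to\xi$ in $\PP^1_x$-probability as $x\to\xi\in\partial X$.
\end{lemma}

\pf Put $\phi_l:=P^l[E(\cdot,o)]$. Then $\phi_l\le C\theta^l$, and $\phi_l$ tends to zero at infinity. By \eqref{near},
\[
\PP^u_x\big((Y_l|Y_{l+1})_o\le r\big)\le e^{C(1+r)}\phi_l(x)\,u(o)/u(x).
\]
Choose $\sigma$ with $e^{2C\sigma}\theta<1$. By the Borel--Cantelli lemma, $(Y_l|Y_{l+1})_o\ge2\sigma l$ for large $l$, and \eqref{chain} gives the first assertion.

Now let $u=1$ and fix $r$. By dominated convergence, the probability that $(Y_l|Y_{l+1})_o\le r+\sigma l$ for some $l\geq0$ tends to zero as $x$ goes to infinity. Outside this event, $(x|Y_\infty)_o\ge r-C$ by \eqref{chain}. \epf

Let $\gamma$ be a geodesic ray or segment issuing from $o$, and let $z_n:=\gamma(n)$ for integer $n$. Let $\pi(x)$ be the least $n$ that minimizes $d(x,z_n)$. Put
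\[
\Sigma_n:=\{\pi=n\},\qquad\chi_n:=\one_{\Sigma_n},\qquad w(n,k):=J(z_n,z_k).
\]
By the standard property of nearest point projections,
\begin{equation}\label{proj}
(x|z_k)_{z_{\pi(x)}}\le C_0\qquad\text{for all }x\text{ and }k .
\end{equation}
In particular, $\pi(x)$ differs by a bounded amount from the Gromov product, based at $o$, of $x$ and the endpoint of $\gamma$. From \eqref{near}, \eqref{proj} and $(P_1)$ we get
\begin{equation}\label{slab}
J(z_n,y)\le Cw(n,k)E(z_k,y)\quad(y\in\Sigma_k),\qquad\qquad\sum_lw(n,l)w(l,k)\le Cw(n,k).
\end{equation}
For the second inequality, note that $E(z_n,z_l)E(z_l,z_k)\le CE(z_n,z_k)$ for every $l$, and that one of $|n-l|$, $|l-k|$ is at least $|n-k|/2$. The first inequality also holds with $j\equiv1$. Applying these inequalities along a segment $[x,y]$ and using \eqref{L2}, we obtain
\begin{equation}\label{conv}
\int J(x,z)J(z,y)\,dz\le CJ(x,y),\qquad\int E(x,z)E(z,y)\,dz\le C\big(1+d(x,y)\big)E(x,y).
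\end{equation}
The proof of \eqref{conv} uses only the properties of $E$ and $j$, and the bound $\int J(x,y)\,dy\le C$.

If $u$ is a positive harmonic function or $u=\Gamma(\cdot,y)$, then $Pu\le u$. Integrating over the balls $B(z_k,1)$ and using the Harnack property, we get
\begin{equation}\label{sum}
\sum_kw(n,k)\,u(z_k)\le Cu(z_n).
\end{equation}
For a positivity preserving operator $A$ we write
\[
[A]:=\sup_{n,k}\ \|\chi_nA\chi_k\|_{L^2\to L^2}\big/w(n,k).
\]
By \eqref{slab}, $[AA']\le C[A][A']$.

Given $r>0$, we call a jump from $x$ to $y$ \emph{distant} if $(x|y)_{z_{\pi(x)}}>r$. We write $P=P'+P''$, where $P'$ consists of the distant jumps.

\begin{lemma}\label{Lsplit}
We can fix $r$, depending only on the constants in the hypotheses, so that:
\begin{itemize}
\item[(i)] $l$ consecutive distant jumps change $\pi$ by at most $C+\sigma l/2$;
\item[(ii)] the operator $G':=\sum_{l\ge0}(P')^l$ satisfies $[G']\le C$;
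\item[(iii)] for $x\in\Sigma_n$, the kernel of $P''$ is at most $CE(x,z_n)\,p(z_n,y)$.
\end{itemize}
\end{lemma}

\pf Let $x\in\Sigma_n$. By \eqref{proj}, $d(x,z_k)\ge d(x,z_n)+|n-k|-2C_0$, while $d(y,z_k)\ge d(y,z_n)-|n-k|$. So a distant jump satisfies $(x|y)_{z_k}\ge r-C_0$ for \emph{every} $k$.

Let $n_0$ be a large integer. Consider distant jumps $x_0\to\dots\to x_l$ with $1\le l\le n_0$, and put $n=\pi(x_0)$, $k=\pi(x_l)$. If $r=r(n_0)$ is large, then \eqref{chain} gives $(x_0|x_l)_{z_n}>C_0+\delta$. Since $(x_0|z_k)_{z_n}\le C_0$, \eqref{four} forces $(x_l|z_k)_{z_n}\le C_0+\delta$. Therefore
\[
|n-k|=(x_l|z_k)_{z_n}+(x_l|z_n)_{z_k}\le2C_0+\delta=:C_1 .
\]
Thus any number $l$ of consecutive distant jumps changes $\pi$ by at most $C_1(1+l/n_0)$. By $(P_2)$,
\[
\|\chi_nG'\chi_k\|\le C\theta^{\,n_0(|n-k|/C_1-1)^+}.
\]
Since $w(n,k)\ge e^{-C(1+|n-k|)}$, both (i) and (ii) hold once $n_0$ is large. With $r$ now fixed, (iii) is \eqref{near}. \epf

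The next result is an estimate of Carleson type.

\begin{proposition}\label{Pcar}
Let $\gamma$ be a ray from $o$ to $\xi$, and let $u$ be a positive harmonic function. The following are equivalent:
\begin{center}
{\rm(a)} $u$ has a pole at $\xi$;\qquad{\rm(b)} $\PP^u_x(Y_\infty=\xi)=1$ for all $x$;\qquad{\rm(c)} $\chi_nu\in L^2$ for all $n$.
\end{center}
If they hold, then
\begin{equation}\label{carl}
\|\chi_nu\|_2\le Cu(z_n)\qquad\text{for all }n .
\end{equation}
Estimate \eqref{carl} also holds for $u=\Gamma(\cdot,y)$ when $\gamma=[o,y]$.
\end{proposition}

\pf (a)$\Rightarrow$(b). Let $O$ be an open subset of $X\cup\partial X$ whose closure does not contain $\xi$. On $O$ the function $u$ is bounded and tends to zero at infinity. So, by Lemma \ref{Lesc} for the constant function $1$,
\[
u(x)\,\PP^u_x(Y_\infty\in O)\le\liminf_{l\to\infty}P^l(u\one_O)(x)=0 .
\]
Countably many such sets cover $\partial X\setminus\{\xi\}$.

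(b)$\Rightarrow$(c). By Lemma \ref{Lesc}, a.s.\ $\pi(Y_l)\ge\sigma l-C$ for large $l$. By Lemma \ref{Lsplit}(i), a.s.\ not all the jumps are distant. This means that $(P')^lu\to0$, and hence $u=G'P''u$. Lemma \ref{Lsplit}(iii) and \eqref{L2} give $\|\chi_kP''u\|_2\le Cu(z_k)$. Then \eqref{carl} follows from Lemma \ref{Lsplit}(ii) and \eqref{sum}.

(c)$\Rightarrow$(a). Near any boundary point other than $\xi$, the function $\pi$ is bounded. There $u$ is square integrable, and we conclude by the Harnack property.

Finally, $u=\Gamma(\cdot,y)$ belongs to $L^2$ and satisfies $u=Pu+p(\cdot,y)$. So $u=G'(P''u+p(\cdot,y))$. Since $y$ is within distance $1$ of the last point $z_n$, \eqref{slab} gives $\|\chi_kp(\cdot,y)\|_2\le Cp(z_k,y)\le Cu(z_k)$. We conclude as before. \epf

We can now reduce the problem to a chain that only moves forward. Let $\gamma$ be a ray from $o$ to $\xi$. For $R\ge1$ put
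\[
D_n:=\{x\in\Sigma_n:\ d(x,z_n)\le R\},\qquad D:=\bigcup_nD_n,\qquad D_{\ge k}:=\bigcup_{n\ge k}D_n .
\]
For $x\in D_n$, let $q(x,\cdot)$ be the density under $\PP^1_x$ of the point where the chain first enters $D_{\ge n+1}$. Its total mass may be less than one.

\begin{proposition}\label{Pfwd}
We can fix $R$ so that
\begin{equation}\label{qw}
q(x,y)\asymp w(n,k)\qquad\text{for }x\in D_n,\ y\in D_k,\ k>n .
\end{equation}
Moreover, if $u$ has a pole at $\xi$, then $\PP^u_x$-a.s.\ the chain visits $D$ infinitely often, and
\begin{equation}\label{qharm}
u(x)=\int q(x,y)u(y)\,dy\qquad\text{for all }x\in D .
\end{equation}
\end{proposition}

\pf Let $\Omega:=X\setminus D$, and write $A_\Omega:=\one_\Omega A\one_\Omega$. By Lemma \ref{Lsplit}(iii) and \eqref{slab}, the kernel of $P''$ on $\Sigma_n\times\Sigma_k$ is at most $Cw(n,k)E(x,z_n)E(z_k,y)$. So \eqref{L2} shows that $[P''_\Omega]\to0$ as $R\to\infty$. Fix $R$ so large that the series on the right of
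\[
G^\Omega:=\sum_{l\ge0}(P_\Omega)^l\le\sum_{i\ge0}(G'P''_\Omega)^iG'
\]
converges with respect to $[\,\cdot\,]$. Then $[G^\Omega]\le C$.

The density of the first return to $D$ is
\[
\tilde p(x,y)=p(x,y)+\big\langle\one_\Omega\,p(x,\cdot),\,G^\Omega\one_\Omega\,p(\cdot,y)\big\rangle .
\]
For $x\in D_n$ and $y\in D_k$, \eqref{slab} gives $\|\chi_lp(x,\cdot)\|_2\le Cw(n,l)$ and $\|\chi_lp(\cdot,y)\|_2\le Cw(l,k)$. Hence $\tilde p(x,y)\le Cw(n,k)$. Now let $k>n$, and decompose according to the last visit to $D$ before the entrance in $D_{\ge n+1}$. Since $\Gamma\le C$,
\[
q(x,y)\le\tilde p(x,y)+\sum_{l\le n}\int_{D_l}\Gamma(x,x')\tilde p(x',y)\,dx'\le C\sum_{l\le n}w(l,k)\le Cw(n,k)\sum_{l\le n}E(z_l,z_n).
\]
The last sum is bounded. Since $q\ge p$, this proves \eqref{qw}.

Let $u$ have a pole at $\xi$. By \eqref{carl}, \eqref{slab} and \eqref{sum}, for every $x$ we have
\[
u(x)\sum_{l\ge1}\PP^u_x(Y_1,\dots,Y_l\in\Omega)=\big\langle\one_\Omega\,p(x,\cdot),\,G^\Omega\one_\Omega u\big\rangle<\infty .
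\]
So the chain reaches $D$ a.s., and by the Markov property it does so infinitely often. Since $\pi(Y_l)\to\infty$, it enters every $D_{\ge k}$. This is \eqref{qharm}. \epf

\section{Proofs of existence and uniqueness results}
\pf[Proof of Theorem \ref{Tker}] We keep the notation of Section \ref{S3}, for a ray from $o$ to $\xi$.

\medskip
\noindent{\bf Claim 1:} {\it Two positive harmonic functions $u,v$ with pole $\xi$ are proportional.}

Put $h:=u+v$ and
\[
h_l:=\int_{D_l}h\,dy,\qquad F_k:=\sum_{l\ge k}w(0,l)h_l,\qquad\eta_k:=\frac{w(0,k)h_k}{F_k}=1-\frac{F_{k+1}}{F_k}.
\]
By \eqref{sum}, $0<F_k<\infty$ and $F_k\to0$. Hence $\sum_k\eta_k=\infty$. For $x\in D$ with $\pi(x)<k$, define
\[
Q_kf(x):=\int_{D_{\ge k}}q(x,y)f(y)\,dy,\qquad r_k(x):=\frac{Q_ku(x)}{Q_kh(x)}\in[0,1].
\]
By \eqref{qharm}, $r_{k+1}=u/h$ on $D_k$. Therefore
\begin{equation}\label{avg}
r_k(x)=\int_{D_k}\frac{q(x,y)h(y)}{Q_kh(x)}\,r_{k+1}(y)\,dy+\frac{Q_{k+1}h(x)}{Q_kh(x)}\,r_{k+1}(x).
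\end{equation}
This expresses $r_k(x)$ as the average of $r_{k+1}$ with respect to a probability measure.

For $0\le n<k\le l$ we have
\[
\frac{j(l-n)}{j(k-n)}\le C\,\frac{j(l)}{j(k)} .
\]
Indeed, if $l\le2k$, the left side is at most $1$, and $j(l)\ge cj(k)$. If $l>2k$, then $j(l-n)\le Cj(l)$ and $j(k-n)\ge j(k)$. By the multiplicativity of $E$ it follows that $w(n,l)/w(n,k)\le Cw(0,l)/w(0,k)$. With \eqref{qw} this yields
\[
\frac{q(x,y)h(y)}{Q_kh(x)}\ge c\,\frac{w(0,k)h(y)}{F_k}\qquad(y\in D_k).
\]
The right side does not depend on $x$, and its integral over $D_k$ is $c\eta_k$. So all the probability measures in \eqref{avg} have a common part of mass $c\eta_k$, and
\[
\operatorname{osc}r_k\le(1-c\eta_k)\operatorname{osc}r_{k+1},
\]
where each oscillation is taken over the domain of the function.

Since $\operatorname{osc}r_k\le1$ and $\sum\eta_k=\infty$, each $r_k$ is constant. By \eqref{avg} the constant does not depend on $k$. Thus $u/h$ is constant on $D$. Both $u$ and $h$ are determined by their values on $D$, since their chains reach $D$ a.s. This proves Claim 1.

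\medskip
\noindent{\bf Claim 2:} {\it Assertion {\rm(i)} holds.}

For a positive harmonic function $u$, put $\nu^u_x(F):=u(x)\PP^u_x(Y_\infty\in F)$. For each Borel set $F\subset\partial X$ this is a nonnegative harmonic function of $x$. In particular $\nu_x^u\ll\nu^u_o$, and condition (b) of Proposition \ref{Pcar} needs to be checked only at $x=o$.

The nonnegative harmonic functions with $u(o)=1$ form a closed subset of the separable space $L^1(p(o,y)dy)$. On it, the map $u\mapsto\nu^u_o$ is Borel, because $\int\varphi\,d\nu^u_o=\lim_lP^l(\varphi u)(o)$ for $\varphi\in C(X\cup\partial X)$. By Claim 1 it is injective on the Borel set where $\nu^u_o$ is a Dirac mass. By the Lusin--Souslin theorem, the set of accessible points and the map $\xi\mapsto h_\xi$ are Borel.

Given $u$, let $k(x,\xi)$ be a jointly measurable version of $d\nu^u_x/d\nu^u_o$. By Fubini's theorem, for $\nu_o^u$-a.e.\ $\xi$ the identity $k(\cdot,\xi)=Pk(\cdot,\xi)$ holds almost everywhere and at $o$. Then $k_\xi:=Pk(\cdot,\xi)$ is harmonic, $k_\xi(o)=1$, and $k_\xi(x)$ is still a version of the density. By the Markov property,
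\[
u(o)\,\PP^u_o\big(Y_1\in dy_1,\dots,Y_l\in dy_l,\,Y_\infty\in d\xi\big)=p(o,y_1)\cdots p(y_{l-1},y_l)\,k_\xi(y_l)\,dy_1\cdots dy_l\,\nu^u_o(d\xi).
\]
So $\PP^{k_\xi}_o$ is the conditional law of the chain given $Y_\infty=\xi$. Hence, for $\nu^u_o$-a.e.\ $\xi$, the function $k_\xi$ has a pole at $\xi$, that is, $k_\xi=h_\xi$. Therefore $u=\int h_\xi\,d\nu^u_o$.

Conversely, let $u=\int h_\xi\,d\nu$ with $\nu\neq0$ finite. Then $u$ is finite by the Harnack property, and it is harmonic. Since $u(o)\PP^u_o=\int\PP^{h_\xi}_o\,d\nu$, we have $\nu=\nu^u_o$.

\medskip
\noindent{\bf Claim 3:} {\it Assertion {\rm(ii)} holds.}

If $0\le u\le1$ is harmonic, the measures representing $u$ and $1-u$ add up to $\omega$. So $u=\cH g$ for a unique $g$, and $0\le g\le1$. This gives the isometry. Moreover, $\cH g(x)$ is the $\PP^1_x$-expectation of $g(Y_\infty)$. For continuous $g$, Lemma \ref{Lesc} then shows that $\cH g$ attains the values $g$. Any harmonic function $u$ with these boundary values is bounded, and $u=P^lu\to\cH g$.

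\medskip
\noindent{\bf Claim 4:} {\it If \eqref{series} holds, then $\xi$ is accessible and $f_y:=\Gamma(\cdot,y)/\Gamma(o,y)\to h_\xi$ as $y\to\xi$.}

Put $e_n:=E(o,z_n)$. For $\pi(y)\ge k$ let
\[
\tau_y(k):=\int_{\{\pi\ge k\}}p(o,y')f_y(y')\,dy'+\frac{p(o,y)}{\Gamma(o,y)} .
\]
Let $\Gamma_k$ be the part of $\Gamma$ given by the paths that stay in $\{\pi<k\}$. If $n\le k-3$, $x\in B(z_n,1)$ and $\pi(y')\ge k$, then $\pi(x)<k$. Also $(o|y')_{z_n}\le C$ by \eqref{proj}, so that $p(x,y')\ge c\,p(o,y')/e_n$ by \eqref{near}. Decomposing the paths from $o$ to $y$ at their first entrance in $\{\pi\ge k\}$, we get
\[
1\ge c\,\tau_y(k)\sum_{n\le k-3}\frac1{e_n}\int_{B(z_n,1)}\Gamma_k(o,x)\,dx .
\]
By monotone convergence and \eqref{series}, the sum tends to infinity with $k$. So $\tau_y(k)\to0$ as $k\to\infty$, uniformly with respect to $y\in\{\pi\ge k\}$.

Fix $k$. For $y$ close to $\xi$, the set $\{\pi\le k\}$ is contained in the first $k+C$ slabs of the segment $[o,y]$. So, by \eqref{carl} and the Harnack property, $f_y$ is bounded in $L^2(\{\pi\le k\})$. Every sequence $y\to\xi$ therefore has a subsequence along which $f_y$ converges to some $f$, weakly in each $L^2(\Sigma_n)$.

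We have $f_y=Pf_y+p(\cdot,y)/\Gamma(o,y)$, and $p(x,\cdot)\in L^2$ with $p(x,\cdot)\le C_x\,p(o,\cdot)$. The bound on $\tau_y$ thus gives $f_y(x)\to Pf(x)=:u(x)$ for every $x$. Hence $u=f$ a.e., $u$ is harmonic, $u(o)=1$, and $\chi_nu\in L^2$ for all $n$. By Proposition \ref{Pcar}, $u$ has a pole at $\xi$. By Claim 1 the limit does not depend on the subsequence.

\medskip
\noindent{\bf Claim 5:} {\it If $j(r)=(1+r)^{-1-s}$, $s\in(0,1)$, and \eqref{series} fails, then $\xi$ is not accessible.}

Suppose that $u$ has a pole at $\xi$. Put $U_n:=\Gamma(o,z_n)/e_n$ and $f_k:=e_ku(z_k)$. Then $\sum U_n<\infty$, and by \eqref{sum}
\[
\Phi(t):=\sum_{k>t}j(k)f_k\to0\qquad\text{as }t\to\infty .
\]
The forward chain with kernel $q(x,y)u(y)/u(x)$, started at $o\in D_0$, enters each $D_{\ge l}$. Decompose at the step by which it does so. The Green measure of $q$ is at most $\delta_o+\Gamma(o,y)dy$. Using \eqref{qw} we find
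\[
u(o)\le C\sum_{n<l\le k}U_n\,j(k-n)\,f_k\qquad\text{for every }l\ge1 .
\]
Let $t<l\le2t$. The terms with $k>4t$ contribute at most $C\Phi(t)\sum U_n$. For the others, put $\beta:=(1+s)/2<1$ and use $j(k-n)\le(l-n)^{-\beta}(k-l+1)^{-\beta}$. They contribute at most $CA_lA'_l$, where
\[
A_l:=\sum_{n<l}U_n(l-n)^{-\beta},\qquad A'_l:=\sum_{l\le k\le4t}f_k(k-l+1)^{-\beta}.
\]
Since $\beta<1$, the averages of $A_l$ and $A'_l$ over $t<l\le2t$ are at most $Ct^{-\beta}\sum U_n$ and $Ct^{-\beta}\sum_{t<k\le4t}f_k$, respectively. For some $l$, neither quantity exceeds three times its average. For this $l$ we obtain $u(o)\le C\Phi(t)\sum U_n$. Letting $t\to\infty$ gives $u(o)=0$, a contradiction. \epf

We return to the manifold $M$. By Remark \ref{Rgeo}, estimates \eqref{L2} and \eqref{conv} hold there.

\begin{lemma}\label{Lcomp}
We have $K_s\asymp\mathcal K$.
\end{lemma}

\pf For $d\le1$ this follows from Remark \ref{Rgeo}(iii). Let $d>1$. The times $t>\e d$ contribute at most $C(\e d)^{-1-s}G_0$ to $K_s$. By the Gaussian bound, the times $t\le\e d$ contribute at most $Ce^{-d/(8\e)}$, which is at most $CJ$ for a fixed small $\e$.

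For the lower bound, \eqref{conv} and the local integrability of $G_0$ give
\[
\int_0^\infty t\,k_t(x,y)\,dt=\int G_0(x,z)G_0(z,y)\,dz\le C\,d\,G_0(x,y).
\]
Jensen's inequality for the probability measure $k_t\,dt/G_0$ then yields $K_s\ge c\,G_0\,d^{-1-s}$. \epf

To pass from $L$ to a Markov kernel we separate the small jumps from the others, as in Meyer's construction \cite{Mey}.

\begin{proposition}\label{Pred}
Assume $(H_1)$. There are a kernel $p$ satisfying $(P_0)$--$(P_2)$, with $X=M$ and $p\asymp J$, and a positivity preserving operator $\cR$, with the following properties. For bounded $f$, a function $u$ solves $-Lu=f$ if and only if $P|u|<\infty$ and $u=Pu+\cR f$. Moreover,
\[
G=\sum_{l\ge0}P^l\cR,\qquad V\asymp\Gamma(o,\cdot).
\]
\end{proposition}

\pf Fix $A$ such that $J(x',y)\le Ce^{Ad(x,x')}J(x,y)$. Fix $A'>A$ such that $e^{(A-A')d(x,\cdot)}$ is bounded in $L^2$ uniformly in $x$. For a large $\ell$ put
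\[
b:=\min\{K,\ell\},\qquad K_0:=K-b,\qquad\kappa(x):=\int b(x,y)\,dy .
\]
Then $b\asymp J$ and $1\le\kappa\le C$. The kernel $K_0$ vanishes for $d>\e$, where $\e\to0$ as $\ell\to\infty$. Let $L_0$ and $\cE_0$ be the operator and the form of $K_0$, and let $\cB$ be the integral operator with kernel $b$. Then
\[
-L=(\kappa-L_0)-\cB .
\]
Put $\cR:=(\kappa-L_0)^{-1}$ on $L^2$. This operator preserves positivity.

Let $\phi:=e^{-A'd(x_0,\cdot)}$. Suppose that $(\kappa-L_0)v=f$, with $v\in H^s_{loc}$ and $\phi v,\phi f\in L^2$. We have the identity
\[
\cE_0(v,\phi^2v)=\cE_0(\phi v,\phi v)-\tfrac12\iint v(x)v(y)\big(\phi(x)-\phi(y)\big)^2K_0(x,y)\,dx\,dy .
\]
The last term is at most $C\e^{2-2s}\|\phi v\|_2^2\le\frac12\|\phi v\|_2^2$ in absolute value, once $\ell$ is fixed large enough. Testing the equation with $((\phi-\eta)^+)^2v$ and letting $\eta\to0$, we obtain
\[
\cE_0(\phi v,\phi v)+\tfrac12\|\phi v\|_2^2\le\|\phi f\|_2\|\phi v\|_2 .
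\]
So $\cR$ extends to the functions with $\phi f\in L^2$, and $\cR f$ is the only solution with $\phi v\in L^2$. In particular, $\cR\kappa=1$.

By Remark \ref{Rreg} for $L_0$, if $|f|\le e^{Ad(x_0,\cdot)}$, then $\cR f$ is continuous and $|\cR f(x_0)|\le C$. Thus $\cR$ is given by measures $\cR(x,dz)$ of mass $\asymp1$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{expm}
\int e^{\pm Ad(x,z)}\,\cR(x,dz)\asymp1 .
\end{equation}
Define $P:=\cR\cB$, that is, $p(x,y):=\int b(z,y)\,\cR(x,dz)$. By \eqref{expm} we have $p\asymp J$, and $P1=\cR\kappa=1$.

If $-Lu=f$, then Remark \ref{Rreg} gives $|u|+|\cB u|\le Ce^{A|x|}$. Hence $u=\cR(\cB u+f)$. Conversely, if $P|u|<\infty$, then $|\cB u|\le Ce^{A|x|}$, so that $u=\cR(\cB u+f)$ implies $-Lu=f$.

Since $\cB$ is bounded on $L^2$, \eqref{gap} provides $\theta<1$ such that
\[
|\langle\cB v,v\rangle|\le\langle\cB|v|,|v|\rangle\le\theta\Big(\cE_0(v,v)+\int\kappa v^2\Big).
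\]
Thus $\|\cR^{1/2}\cB\cR^{1/2}\|\le\theta$. This gives $(P_2)$ and the series for $G$.

In particular, $\Gamma(\cdot,y)=G[b(\cdot,y)]$. Since $\one_{B(o,1)}\le Cb(\cdot,o)$, we have $V\le C\Gamma(\cdot,o)$. By the Harnack property, $V\ge\int\Gamma(\cdot,y)\,\cR\one_{B(o,1)}(y)\,dy\ge c\,\Gamma(\cdot,o)$. Finally, $\int b(x,z)\Gamma(z,y)\,dz$ is the kernel of $\cB G\cB$, so it is symmetric. It is comparable to $P[\Gamma(\cdot,y)](x)$, and hence to $\Gamma(x,y)$. So $\Gamma(\cdot,o)\asymp\Gamma(o,\cdot)$. \epf

\pf[Proof of Theorems \ref{Tdir} and \ref{Tpos}] By Proposition \ref{Pred}, the solutions of \eqref{ell} are exactly the harmonic functions of $P$. By the same proposition and the Harnack property, \eqref{wiener} is equivalent to \eqref{series}. Both theorems now follow from Theorem \ref{Tker}. \epf

\pf[Proof of Theorem \ref{Tex}] Let $F=\{\xi_i\}_{i\ge1}$, and let $O_i$ be the $1$-neighbourhood of the ray from $o$ to $\xi_i$. Since $G_0$ decays exponentially, the functions $(-\Delta)^{-1}\one_{O_i}$ are uniformly bounded. For a small $\e'>0$ put
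\[
f_0:=\e'\sum_i2^{-i}\one_{O_i},\qquad\phi:=1-(-\Delta)^{-1}f_0,\qquad K(x,y):=\phi(x)\phi(y)K_s(x,y).
\]
Then $1-\e/2\le\phi\le1$, so $K$ satisfies the stated bounds. The function $\phi$ is Lipschitz by elliptic estimates. Moreover, in the weak sense,
\[
-(-\Delta)^s\phi=f:=(-\Delta)^{s-1}f_0=c\int_0^\infty t^{-s}e^{t\Delta}f_0\,dt .
\]
This is clear for compactly supported $f_0$, and follows in general by approximation. The function $f$ is bounded and nonnegative. By Remark \ref{Rgeo}(iii), $f\ge c_i>0$ on $O_i$.

Let $\cE_s$ be the form of $K_s$, and let $\varphi\in H^s(M)$ have compact support. Expanding the products, we find
\[
\cE(V,\varphi)=\cE_s(\phi V,\phi\varphi)-\cE_s(\phi,\phi V\varphi)=\cE_s(\phi V,\phi\varphi)+\int fV\phi\varphi .
\]
Therefore $(-\Delta)^s(\phi V)+fV=\one_{B(o,1)}/\phi$ in $L^2$. Apply $(-\Delta)^{-1}$ to this equation. Since $(-\Delta)^{s-1}(\phi V)\ge0$, we get
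\[
(-\Delta)^{-1}(fV)\le2(-\Delta)^{-1}\one_{B(o,1)} .
\]
We evaluate this inequality at the point $z_t$ of the ray to $\xi_i$, for an integer $t\ge2$. It gives
\[
c_i\sum_{n\le t}E(z_n,z_t)V(z_n)\le CE(o,z_t).
\]
Since $E(o,z_t)\asymp E(o,z_n)E(z_n,z_t)$, we conclude that $\sum_nV(z_n)/E(o,z_n)<\infty$. By Theorem \ref{Tpos}, $\xi_i$ is not accessible. \epf

\section{Parabolic problem and asymptotic behaviour: proofs}
\setcounter{equation}{0}
The following function plays the part of the stationary supersolution in \cite{PV}.

\begin{proposition}\label{Pbar}
Assume $(H_0)$ and $(H_1)$. Then $W:=G\rho$ is a positive continuous solution of $-LW=\rho$, and $W(x)\to0$ as $|x|\to\infty$.
\end{proposition}

\pf By \eqref{conv}, $p_l\le\min\{C\theta^l,C^lJ\}$. Taking a suitable geometric mean and summing, we get $\Gamma\le Ce^{-cd}$. For $r\ge1$, let
\[
N_r:=\sum_{l\ge0}P^l\one_{B(o,r)}
\]
be the expected number of visits to $B(o,r)$. This function tends to zero at infinity. Since volumes grow at most exponentially, there is $\Theta>1$ such that $N_r(x)\le1/2$ whenever $|x|\ge\Theta r$.

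By \eqref{tail}, after each visit to $B(o,r)$ the chain jumps to $\{|x|\ge\Theta r\}$ with probability at least $cr^{-s}$. From there it never returns with probability at least $1/2$. Hence $N_r\le Cr^s$.

By \eqref{expm}, $\cR\rho\le C(1+|x|)^{-\alpha}$. Therefore
\[
W=\sum_lP^l\cR\rho\le C\sum_{i\ge0}2^{-i\alpha}N_{2^i} .
\]
The last series converges uniformly, because $\alpha>s$. So $W$ is bounded and tends to zero at infinity. Since $W=PW+\cR\rho$, Proposition \ref{Pred} gives the equation. \epf

We shall use the following maximum principle. Let $\lambda>0$, and let $v$ be continuous, with $\lambda\rho v-Lv\ge0$ and $\liminf_{|x|\to\infty}v\ge0$. Then $v\ge0$. To see this, test with the compactly supported function $(v+\e)^-$.

Assume $(H_0)$. For $f\in L^\infty$ put $\cG f:=G(\rho f)$. Then $|\cG f|\le\|f\|_\infty W$ and $-L\cG f=\rho f$. By \eqref{gap}, $\cE$ with domain $H^s(M)$ is a Dirichlet form on $L^2(\rho\,dx)$. Let $\cS_t$ be its sub-Markovian semigroup, extended to $L^1(\rho\,dx)$ and $L^\infty$. We have
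\begin{equation}\label{semi}
\cG f=\int_0^\infty\cS_tf\,dt,\qquad\int_0^t\cS_\tau f\,d\tau=\cG(f-\cS_tf),\qquad\cS_tW\le W,\qquad\cS_t1\le W/t .
\end{equation}

If $h\ge0$ is a bounded solution of \eqref{ell}, then $\cS_th\le h$. Indeed, $v:=h-\lambda\int_0^\infty e^{-\lambda t}\cS_th\,dt$ satisfies $v=h-\lambda\cG v$, by the resolvent identity. So $v\ge0$ by the maximum principle. As this holds for all $\lambda>0$, the assertion follows.

\pf[Proof of Theorem \ref{Tpar}] (i) By the uniqueness in Theorem \ref{Tdir}, a bounded function $u$ is a solution with trace $g$ if and only if, for a.e.\ $t$,
\begin{equation}\label{mild}
U(t)=\cH\Big[\int_0^tg\,d\tau\Big]+\cG\big(u_0-u(t)\big).
\end{equation}

\emph{Existence of the trace.} Let $u$ be a bounded solution. For a.e.\ $t$, Theorem \ref{Tdir} gives a unique $\Phi_t\in L^\infty(\omega)$ such that $U(t)-\cG(u_0-u(t))=\cH\Phi_t$. Put also $\Phi_0:=0$. Then
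\[
|\cH(\Phi_t-\Phi_{t'})|\le\|u\|_\infty|t-t'|+CW .
\]
Apply $P^l$ and let $l\to\infty$. Since $P^lW\to0$, we get $\|\Phi_t-\Phi_{t'}\|_\infty\le\|u\|_\infty|t-t'|$. Hence $\Phi_t=\int_0^tg\,d\tau$ for a unique bounded $g$.

\emph{Uniqueness.} Let $u_0=0$ and $g=0$, so that $U+\cG\partial_tU=0$. Fix $t_1$ and $\varphi\in L^1(\rho\,dx)$. By \eqref{semi} and symmetry,
\[
\frac d{dt}\int U(t)\,\cG\cS_{t_1-t}\varphi\,\rho\,dx=\int\big(\cG\partial_tU+U\big)\,\cS_{t_1-t}\varphi\,\rho\,dx=0 .
\]
Thus $\cG U(t_1)=0$, and applying $L$ gives $U(t_1)=0$.

\emph{Existence.} Let $g=\sum_ig_i\one_{(t_i,t_{i+1}]}$ be a step function of time, with $0=t_0<t_1<\cdots$ and $g_i\in L^\infty(\omega)$. By \eqref{semi}, the function
\begin{equation}\label{step}
u(t):=\cS_tu_0+\sum_i\big(\cS_{(t-t_{i+1})^+}-\cS_{(t-t_i)^+}\big)\cH g_i
\end{equation}
satisfies \eqref{mild}. Each term of the sum is nonnegative when $g_i\ge0$, because $t\mapsto\cS_t\cH g_i$ is then nonincreasing. When all the $g_i$ equal $1$, the sum equals $1-\cS_t1$. This gives the stated bound on $\|u\|_\infty$. For a general $g$, approximate by its averages over small time intervals, and pass to a weak-$*$ limit in \eqref{mild}.

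\smallskip
(ii) A bounded solution satisfying \eqref{inf} has trace $g$, which gives uniqueness. It remains to show that the solution with trace $g$ satisfies \eqref{inf}. By the bound in (i), we may assume that $\partial_tg$ is continuous. Put $h(t):=\cH[g(\cdot,t)]$, which is continuous on $\overline M\times[0,T]$. By \eqref{semi} and \eqref{mild},
\[
u(t)=h(t)+\cS_t\big(u_0-h(0)\big)-\int_0^t\cS_{t-\tau}\,\partial_\tau h(\tau)\,d\tau .
\]
The function $u_0-h(0)$ vanishes at infinity, so it is bounded in absolute value by $\e+C_\e W$ for every $\e>0$. Hence
\[
|u(t)-h(t)|\le\e+\big(C_\e+\|\partial_tg\|_\infty\big)W ,
\]
and \eqref{inf} follows from Proposition \ref{Pbar}.

\smallskip
(iii) Let $\psi:=\log(2+|x|)$. By \eqref{tail}, $P\psi-\psi$ is bounded, and
\[
P\psi(x)-\psi(x)\le\int p(x,y)\log\Big(1+\frac{d(x,y)}{2+|x|}\Big)dy\le C(1+|x|)^{-s}.
\]
So $\Psi:=P\psi=\cR\cB\psi$ is positive and continuous, and tends to infinity. Using \eqref{tail} again,
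\[
L\Psi=\cB(\Psi-\psi)\le C(1+|x|)^{-s}\le C_2\,\rho .
\]
Let $u$ be a solution with $u_0=0$ and $|u|\le1$. For $\lambda\ge1$ and a.e.\ $t$, the function $v:=\int_0^te^{-\lambda\tau}u(\tau)\,d\tau$ solves
\[
\lambda\rho v-Lv=-e^{-\lambda t}\rho\,u(t).
\]
Apply the maximum principle to $e^{-\lambda t}/\lambda+\e(\Psi+C_2/\lambda)\pm v$, and let $\e\to0$. We obtain $|v|\le e^{-\lambda t}/\lambda$. After an integration by parts, this shows that
\[
\int_0^te^{\lambda(t-\tau)}U(x,\tau)\,d\tau
\]
stays bounded as $\lambda\to\infty$, for a.e.\ $x$. A continuous function of $\tau$ with this property vanishes on $[0,t]$ (see \cite[Lemma 4.1.1]{Paz}). Hence $u=0$. \epf

\pf[Proof of Theorem \ref{Tasy}] The function $\cH g_\infty$ is a stationary solution with trace $g_\infty$. Subtracting it, we may assume that $g_\infty=0$. Given $\e>0$, choose $t_*$ such that $|g|\le\e$ for $t>t_*$. Write $u=u_1+u_2$, where $u_1$ has zero initial datum and trace $g\one_{\{t>t_*\}}$. By Theorem \ref{Tpar}(i), $|u_1|\le\e$.

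For a.e.\ $t>t_*$, formula \eqref{step} and the same approximation as above give
\[
|u_2(t)|\le\max\{\|u_0\|_\infty,\|g\|_\infty\}\,\cS_{t-t_*}1 .
\]
By \eqref{semi}, the right side is at most $C\|W\|_\infty/(t-t_*)$. Letting $t\to\infty$ and then $\e\to0$ completes the proof. \epf

\end{document}
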